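\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\operatorname{dlog}}
\newcommand{\s}{{\rm Symb}}
\newcommand{\id}{{\rm id}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{On Quantization of Cartier-Invariant Symplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformation of a smooth variety in characteristic $p$ which is \'etale locally a quantum torus, with a parameter of order $p^m$, determines a section of the logarithmic de Rham--Witt sheaf $W_m\Omega^2_{\log}$, its dequantization. We prove that on an affine variety dequantization is a bijection onto the nondegenerate sections. This yields a quantization theory for symplectic forms fixed by the Cartier operator, which was asked for by Bezrukavnikov and Kaledin.
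\end{abstract}
\subjclass[2020]{Primary: 53D55; Secondary: 14G17, 14F30}
\keywords{deformation quantization, dequantization, Cartier operator, quantum torus}
\maketitle

\section{Introduction}

In characteristic zero all symplectic forms of a given rank look alike in the formal neighborhood of a point, and Fedosov's method turns this fact into a quantization of any affine symplectic variety (see \cite{F}, \cite{BK1}). In characteristic $p$ a symplectic form $\omega$ has a local invariant, its image $C(\omega)$ under the Cartier operator. The case $C(\omega)=0$ was treated by Bezrukavnikov and Kaledin in \cite{BK2}. Their Frobenius-constant quantizations are modelled on the Weyl algebra and require the vanishing of one more class, $C^1([\omega])$. This theory was extended in \cite{BKTV}, where the quantizability of general affine symplectic varieties is recorded as Question~1.13. The remark that ends Section~1.3 of \cite{BK2} points out that for abelian varieties the natural condition is $C(\omega)=\omega$. It poses two problems: to develop a parallel theory for such forms, and to find the condition that replaces $C^1([\omega])=0$. In dimension greater than two we know of no earlier general existence theorem for these forms, even a local one.

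The goal of this paper is to solve these two problems. The local model is now the quantum torus, and we call a deformation \emph{toric} if it has this form \'etale locally. We show that the toric deformations of an affine variety with a parameter $q$ of order $p^m$ are classified by the nondegenerate sections of $W_m\Omega^2_{\log}$ (Theorem~\ref{T:class}). The required condition is that $\omega$ lift to $\varprojlim_m H^0(X,W_m\Omega^2_{\log})$. If $X$ is affine, or more generally if $H^1(X,d\Omega^1)=H^2(X,\Omega^1)=0$, this condition is necessary and sufficient for the existence of a toric quantization, which then exists in mixed characteristic as well (Theorem~\ref{T:quant}). In particular, every symplectic form with $C(\omega)=\omega$ can be quantized Zariski locally, and every nondegenerate form $\sum \dl f_i\wedge \dl g_i$ on an affine variety can be quantized globally, whatever the number of summands. All primes are allowed. We do not classify the non-toric quantizations, and we do not decide whether the lifting condition is necessary for them.

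Our construction resembles the dequantization of Karabegov \cite{Kar}, who extracts a geometric object from a natural star-product by taking the symbols of the operators $L_f$ and $R_f$ of left and right multiplication. We consider the operators $L_fR_f^{-1}-1$. In characteristic $p$ the symbol of such an operator vanishes on $p$-th powers. On these there is a second symbol, which vanishes on $p^2$-th powers, and so on. The successive symbols detect the successive $p$-adic digits of a section of $W_m\Omega^2_{\log}$, and they also control the automorphisms needed for gluing.

\section{Toric Deformations}\label{S:toric}

Let $k$ be a perfect field of characteristic $p>0$ and $X$ a smooth variety over $k$ of dimension $2n>0$. Sheaves, cohomology, and the word ``locally'' refer to the small \'etale site of $X$ unless stated otherwise. The facts that we quote are collected in the Appendix.

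A \emph{base} is a commutative Artinian local $W(k)$-algebra $\La$ with maximal ideal $\m$ and residue field $k$, together with an element $q\in 1+\m$. The order of $q$ is a power of $p$, always denoted by $p^m$. Set $\nu_b=q^{p^b}-1$. Then $\nu_{b+1}\in\m\nu_b$, and $\nu_b\neq 0$ exactly for $b<m$. For $r\in\Z$ the element $q^{p^br}-1$ is the product of $\nu_b$ and an element congruent to $r$ modulo $\m$. We fix a chain of ideals
\[
\m=I_1\supset I_2\supset\dots\supset I_{\ell+1}=0,\qquad I_j/I_{j+1}\cong k .
\]
A \emph{deformation} of $X$ is a sheaf $\A$ of flat associative $\La$-algebras with an identification $\A/\m\A=\OO$. An \emph{equivalence} is an isomorphism which induces the identity on $\OO$. If $J'\subset J$ are ideals and $J/J'\cong k$ is generated by $t$, then by flatness multiplication by $t$ identifies $\OO$ with $J\A/J'\A$. It follows that the sections of $\A$ over an affine $U$ form a free $\La$-module with reduction $\OO(U)$.

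Equip $\Z^{2n}$ with its standard basis $\{e_i\}$ and the form $\langle w,w'\rangle=\sum_{i\le n}(w_iw'_{n+i}-w_{n+i}w'_i)$. A \emph{frame} is a tuple $x=(x_1,\dots,x_{2n})$ of units of $\OO$ such that the forms $\dl x_i$ are a basis of $\Omega^1$. For a frame we set
\[
\omega(x)=\sum_{i\le n}\dl x_i\wedge\dl x_{n+i},\qquad \beta_i=\dl x_{n+i},\quad \beta_{n+i}=-\dl x_i\quad (i\le n),
\]
and denote by $\{H_i\}$ the basis of vector fields dual to $\{\beta_i\}$. In the multi-index notation,
\begin{equation}\label{E:H}
H_ix^w=\langle e_i,w\rangle x^w,\qquad \sum_{i=1}^{2n}\langle e_i,w\rangle\beta_i=\dl x^w .
\end{equation}
We normalize the Poisson bracket of a symplectic form so that for $\omega(x)$ it is $\{x_i,x_l\}=\langle e_i,e_l\rangle x_ix_l$.

A \emph{quantum frame} of $\A$ is a lifting $\hat x$ of a frame $x$ to $\A$ such that
\begin{equation}\label{E:q}
\hat x_i\hat x_l=q^{\langle e_i,e_l\rangle}\hat x_l\hat x_i .
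\end{equation}
We call $\A$ \emph{toric} if it has a quantum frame locally.

A frame $x$ on $U$ defines a toric deformation $\A_x$ of $U$ as follows. Since $x$ is an \'etale map to a torus, $\OO$ has a unique commutative deformation $\tilde\OO$ which is \'etale over $\La[x^{\pm1}]$. Let $\Gamma=(\Z/p^m)^{2n}$. The augmentation ideal of the group algebra $\La[\Gamma]$ is nilpotent, so the coaction of $\La[\Gamma]$ on $\La[x^{\pm1}]$ extends uniquely to $\tilde\OO$. Thus $\tilde\OO$ is $\Gamma$-graded, and modulo $\m$ the component of weight $w$ is $\OO^{p^m}x^w$. For $f$ and $g$ of weights $w$ and $w'$ we multiply the product $fg$ by $q^{\sum_{i\le n}w_iw'_{n+i}}$. The resulting algebra $\A_x=\bigoplus\A_w$ has a tautological quantum frame $\hat x$, and
\begin{equation}\label{E:comm}
fg=q^{\langle w,w'\rangle}gf\qquad (f\in\A_w,\ g\in\A_{w'}).
\end{equation}
The subalgebra $\A_0$ is central and reduces onto $\OO^{p^m}$. We have $\A_w=\A_0\hat x^w$, where $\hat x^w$ is an ordered monomial. The next lemma is a form of the rigidity of \'etale maps under noncommutative thickenings (cf.\ \cite{Kap}).

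\begin{lemma}\label{L:rigid}
{\rm (a)} Let $V$ be affine and \'etale over $U$, and let $\B$ be a flat $\La$-algebra with commutative reduction. Two homomorphisms $\A_x(V)\to\B$ coincide if they agree modulo $\m$ and on the elements $\hat x_i$.

{\rm (b)} If $x$ lifts to a quantum frame $\hat x'$ of a deformation $\A$ over $U$, there is a unique equivalence $\A_x\to\A|_U$ which takes $\hat x$ to $\hat x'$.
\end{lemma}
\begin{proof}
(a) If the homomorphisms agree modulo $I_j$, their difference modulo $I_{j+1}$ is a derivation $\OO(V)\to\B/\m\B$ which kills all $x_i$. Hence it is zero.

(b) By (a) it suffices to treat the sections over an affine $V$. By induction we have the equivalence modulo $I_\ell$. Lift it to a $\La$-linear map $\sigma$. The defect $c(f,g)=\sigma(fg)-\sigma(f)\sigma(g)$ is a Hochschild 2-cocycle of $\OO(V)$ with values in $I_\ell\A(V)\cong\OO(V)$. Its skew-symmetrization is a biderivation. It vanishes on the pairs $(x_i,x_l)$, since both $\hat x$ and $\sigma(\hat x)$ satisfy (\ref{E:q}). Therefore $c$ is symmetric. It then defines a commutative square-zero extension of $\OO(V)$, which splits by smoothness. So $c$ is a coboundary and $\sigma$ can be made multiplicative. Adding to $\sigma$ a derivation with values in $I_\ell\A(V)$ we achieve $\sigma(\hat x)=\hat x'$.
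\end{proof}

Thus a quantum frame $\hat x$ identifies $\A$ with $\A_x$ and endows it with a grading. If $q\ne1$, all commutators lie in $\nu_0\A$ by (\ref{E:comm}), and their classes in $\nu_0\A/\m\nu_0\A\cong\OO$ define the Poisson bracket of $\omega(x)$. In particular, $\omega(x)$ depends only on $\A$.

Denote by $L_f$ and $R_f$ the operators of left and right multiplication by $f$, and set $\gamma_i=L_{\hat x_i}R_{\hat x_i}^{-1}$. For units $g_i$ the elements $g_i\hat x_i$ satisfy (\ref{E:q}) iff
\begin{equation}\label{E:rel}
g_i\gamma_i(g_l)=g_l\gamma_l(g_i)\quad\text{for all } i,l .
\end{equation}
The following solutions are the quantum mutations of Fock and Goncharov \cite{FG}, with central coefficients.

\begin{lemma}\label{L:mut}
Let $a\in\Z^{2n}$, and let $\varphi(T)$ be an integer power of a polynomial over $\A_0$ whose value at $\hat x^a$ is invertible. Define $\Phi_r$ for $r\in\Z$ by $\Phi_0=1$ and $\Phi_{r+1}(T)=\Phi_r(T)\varphi(q^rT)$. Then the units $g_i=\Phi_{\langle e_i,a\rangle}(\hat x^a)$ satisfy {\rm(\ref{E:rel})}.
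\end{lemma}
\begin{proof}
We have $\Phi_{r+r'}(T)=\Phi_r(T)\Phi_{r'}(q^rT)$ and $\gamma_i(\hat x^a)=q^{\langle e_i,a\rangle}\hat x^a$. Hence both sides of (\ref{E:rel}) equal $\Phi_{\langle e_i+e_l,a\rangle}(\hat x^a)$.
\end{proof}

\section{Symbols of the multiplication operators}\label{S:symb}

In this section $\A=\A_x$, and we work with sections over an affine scheme. For $0\le b\le m$ set $\A^{(b)}=\bigoplus_{w\in p^b\Gamma}\A_w$. This subalgebra reduces onto $\OO^{p^b}$. By (\ref{E:comm}),
\begin{equation}\label{E:bb}
[\A^{(b)},\A^{(b')}]\subset\nu_{b+b'}\A .
\end{equation}
The operator $\gamma_i$ acts on $\A_w$ by the scalar $q^{\langle e_i,w\rangle}$. Hence for $b<m$ the restriction of $\gamma_i-1$ to $\A^{(b)}$ is the product of $\nu_b$ and a weight-preserving operator whose reduction modulo $\m$ is the derivation
\begin{equation}\label{E:symb}
H_i^{(b)}:f^{p^b}\mapsto (H_if)^{p^b}
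\end{equation}
of $\OO^{p^b}$. We call $H_i^{(b)}$ the $b$-th \emph{symbol} of $\gamma_i-1$. It acts in weight $p^ba$ by the scalar $\langle e_i,a\rangle$. A similar decomposition by weights underlies the computations with $q$-de Rham complexes in \cite{BMS}. We will use (\ref{E:rel}) in the form
\begin{equation}\label{E:rel2}
g_i(\gamma_i-1)g_l-g_l(\gamma_l-1)g_i+[g_i,g_l]=0 .
\end{equation}

Let $G$ be the sheaf of self-equivalences of $\A$ and $G_j$ the subsheaf of those which are the identity modulo $I_j$. Fix a generator $t$ of $I_j/I_{j+1}$. Any $\sigma\in G_j$ equals $\id+tV$ modulo $I_{j+1}$ for a vector field $V$, and we set $\s_j(\sigma)=i_V\omega(x)$. Explicitly, if $\sigma(\hat x_i)\equiv(1+t\ep_i)\hat x_i$, then $\s_j(\sigma)=\sum\ep_i\beta_i$. The mapping $\s_j$ is a homomorphism with kernel $G_{j+1}$, and it is invariant under conjugation.

By Lemma~\ref{L:rigid}, any solution of (\ref{E:rel}) in $1+\m\A$ defines a self-equivalence $\hat x_i\mapsto g_i\hat x_i$. Given $b\le m$, $t\in\m$, and $f\in\A_w$ with $w=p^ba$, we have two kinds of \emph{elementary automorphisms} of level $b$ with parameter $t$.

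(E1) Write $f=c(\hat x^a)^{p^b}$ with $c\in\A_0$ and apply Lemma~\ref{L:mut} to $\varphi(T)=1+tcT^{p^b}$. Here $g_i\equiv 1+\langle e_i,a\rangle tf$ modulo $\m t$.

(E2) If $t\nu_b=0$, take $g_i=1+tf$ for one index $i$ and $g_l=1$ for $l\neq i$. Equation (\ref{E:rel}) holds because all $\gamma_l$ fix $tf$.

In both cases $g_i\in\A^{(b)}$. Applying Lemma~\ref{L:rigid}(a) with $\B=\A\otimes\La[\Gamma/p^b\Gamma]$, we see that an elementary automorphism of level $b$ preserves the grading by $\Gamma/p^b\Gamma$.

\begin{proposition}\label{P:normal}
Let $c\le m$, and let $g_i\in\A^{(c)}+I_r\A$ be units satisfying {\rm(\ref{E:rel})}. There is a product $\tau$ of elementary automorphisms with parameters in $I_r$ such that $\tau(g_i\hat x_i)\in\A^{(c)}\hat x_i$ for all $i$.
\end{proposition}
\begin{proof}
The hypotheses persist if we replace $g_i$ by $\tau(g_i\hat x_i)\hat x_i^{-1}$. Assume that for some $b<c$ and $j\ge r$
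\[
g_i\in\A^{(b)}\quad\text{and}\quad g_i\in\A^{(b+1)}+I_j\A .
\]
The first condition holds for $b=0$, and the second holds for $j=r$ and any $b<c$. It suffices to show that $j$ can be increased by one. Indeed, on reaching $j=\ell+1$ we can pass to $b+1$.

Write $g_i=P_i+Q_i$, where $P_i\in\A^{(b+1)}$ and $Q_i\in I_j\A$ has its weights in $\Sigma=p^b\Gamma\setminus p^{b+1}\Gamma$. Let $t$ generate $I_j/I_{j+1}$. Then $Q_i\equiv t\ep_iP_i$ modulo $I_{j+1}$, where $\ep_i\in\OO$ has its weights in $\Sigma$. We claim that some product $\tau$ of elementary automorphisms of level $b$ with parameters in $I_j$ satisfies $\tau(\hat x_i)\equiv(1-t\ep_i)\hat x_i$ modulo $I_{j+1}$.

If $\nu_bI_j=\nu_bI_{j+1}$, we can change $t$ by an element of $I_{j+1}$ so that $t\nu_b=0$, and use (E2). Otherwise consider the part of (\ref{E:rel2}) with weights in $\Sigma$, modulo $\nu_bI_{j+1}\A$. The terms containing two factors $P$ have no such weights. The terms containing two factors $Q$ lie in $\nu_bI_j^2\A$. The terms $Q(\gamma-1)P$ and $[P,Q]$ lie in $\nu_{b+1}I_j\A$. Both of these ideals are contained in $\nu_bI_{j+1}\A$. There remains
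\[
\nu_bt\,P_iP_l\,\bigl(H_i^{(b)}\ep_l-H_l^{(b)}\ep_i\bigr)\equiv0 .
\]
Since $\nu_bI_j\A/\nu_bI_{j+1}\A\cong\OO$, the expression in parentheses vanishes. In weight $w=p^ba$ with $p\nmid a$ this reads $\langle e_i,a\rangle\ep_{l,w}=\langle e_l,a\rangle\ep_{i,w}$. Hence $\ep_{i,w}=\langle e_i,a\rangle f_w$ for a function $f_w$ of weight $w$, and the claim follows from (E1).

The reductions of the $P_i$ are $p$-th powers and are killed by all vector fields. Therefore $\tau(g_i\hat x_i)\equiv P_i\hat x_i$ modulo $I_{j+1}$. Also $\tau(g_i\hat x_i)\in\A^{(b)}\hat x_i$, because $\tau$ preserves the grading by $\Gamma/p^b\Gamma$.
\end{proof}

Let $Z_a\subset\Omega^1$ be the sheaves of iterated cycles (see the Appendix).

\begin{proposition}\label{P:aut}
The image of $\s_j$ is $Z_{a_j}$, where $a_j\le m$ is the least integer $a$ such that $\nu_aI_j=\nu_aI_{j+1}$.
\end{proposition}
\begin{proof}
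By (\ref{E:H}), the automorphisms (E1) have the symbols $f\dl x^a$ with $f$ of weight $p^ba$. An automorphism (E2) whose parameter generates $I_j/I_{j+1}$ exists iff $b\ge a_j$, and these automorphisms have the symbols $f\beta_i$ with $f$ of weight in $p^{a_j}\Gamma$. By (\ref{E:Z}), all these forms together span $Z_{a_j}$.

Conversely, let $\sigma\in G_j$. Proposition~\ref{P:normal} with $c=m$ and $r=j$ gives a product $\tau$ of elementary automorphisms with parameters in $I_j$ such that $\tau\sigma(\hat x_i)\in\A_0\hat x_i$. Both $\s_j(\tau)$ and $\s_j(\tau\sigma)$ lie in $Z_{a_j}$, and hence so does $\s_j(\sigma)$.
\end{proof}

For a tuple of units $u$ we write $xu^{p^j}$ for the tuple $(x_iu_i^{p^j})$.

\begin{proposition}\label{P:digit}
Let $1\le j<m$. If the frame $xu^{p^j}$ lifts to a quantum frame of $\A_x$, then $\sum_i\dl u_i\wedge\beta_i=0$.
\end{proposition}
\begin{proof}
Write the quantum frame as $g_i\hat x_i$, so that $g_i\in\A^{(j)}+\m\A$. By Proposition~\ref{P:normal} we may assume that $g_i\in\A^{(j)}$. Then $[g_i,g_l]\in\nu_{2j}\A\subset\m\nu_j\A$ by (\ref{E:bb}). Since $\nu_j\neq0$, we can read (\ref{E:rel2}) in $\nu_j\A/\m\nu_j\A\cong\OO$. By (\ref{E:symb}) it becomes
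\[
(H_iu_l/u_l)^{p^j}=(H_lu_i/u_i)^{p^j}.
\]
Thus the form $\sum\dl u_i\wedge\beta_i$ vanishes on every pair $(H_i,H_l)$.
\end{proof}

\section{Geometric version of the construction}\label{S:geom}

This section involves no deformations, and $m\ge1$ is an arbitrary integer. Let $O$ be the strict henselization of $X$ at a closed point, $\kappa$ its residue field, which is algebraically closed, and $\hat O=\kappa[[s]]$ its completion, where $s=(s_1,\dots,s_{2n})$ are local parameters. To a frame $x$ we attach the class
\[
\xi_m(x)=\sum_{i\le n}\dl[x_i]\wedge\dl[x_{n+i}]\in W_m\Omega^2_{\log},\qquad \xi_1(x)=\omega(x).
\]
A section of $W_m\Omega^2_{\log}$ is called \emph{nondegenerate} if its image in $\Omega^2$ is nondegenerate. We will show that every such section is locally of the form $\xi_m(x)$, and describe the freedom in the choice of $x$.

For $j\ge0$ and a tuple of units $u$ set
\[
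E_j(u)=\sum_{i=1}^{2n}\dl u_i\wedge\beta_i(x)+p^j\sum_{i\le n}\dl u_i\wedge\dl u_{n+i}.
\]
The second sum is present only for $j=0$. With $z=xu^{p^j}$, bilinearity gives
\begin{gather}
\xi_{j+1}(z)-\xi_{j+1}(x)=\underline p^{\,j}E_j(u),\label{E:xi}\\
E_j(uv)=E_j(u)+\sum_{i=1}^{2n}\dl v_i\wedge\beta_i(z)+p^j\sum_{i\le n}\dl v_i\wedge\dl v_{n+i},\label{E:uv}
\end{gather}
where $\underline p^{\,j}$ is the injection from (\ref{E:exact}). The next lemma is proved by the successive approximation familiar from the theory of Hamiltonian forms over divided power algebras (cf.\ \cite{Sk}).

\begin{lemma}\label{L:formal}
Let $\eta\in\Omega^2_{\log}(O)$, and if $j=0$ assume that $\omega(x)+\eta$ is nondegenerate. Let $R$ be a reduced $\kappa$-algebra of finite type and $u$ a tuple of units of $R[[s]]$ such that $E_j(u)\equiv\eta$ modulo $(s)$. Then there is a tuple $u^\sharp$ of units of $R[[s]]$ such that $E_j(u^\sharp)=\eta$, and $u^\sharp=u$ at each closed point of ${\rm Spec}\,R$ at which $E_j(u)=\eta$.
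\end{lemma}
\begin{proof}
All differentials are taken with respect to $s$. The hypotheses imply that the constant forms $\beta_i(z)|_{s=0}$ are a basis over $R$. Suppose that the coefficients of $\zeta=\eta-E_j(u)$ lie in $(s)^r$, $r\ge1$, and let $\zeta_r$ be the part of $\zeta$ with coefficients of degree $r$. At each closed point of ${\rm Spec}\,R$ the form $\zeta$ is closed and $C\zeta=\zeta$. The operator $C$ divides the total degree in $s$ and $ds$ by $p$, and $\zeta$ has no terms below $\zeta_r$. So $C\zeta_r=0$ and $\zeta_r$ is exact at each closed point. As $R$ is reduced, $\zeta_r$ is an $R$-linear combination of exact forms. Applying a fixed $\kappa$-linear right inverse of $d$, we write
\[
\zeta_r=d\sum_i\ep_i\,\beta_i(z)|_{s=0}
\]
with $\ep_i\in R[s]$ homogeneous of degree $r+1$. By (\ref{E:uv}), replacing $u_i$ with $u_i(1+\ep_i)$ raises the order of $\zeta$. It changes nothing at the points where $\zeta=0$. The process converges $s$-adically.
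\end{proof}

\begin{theorem}\label{T:darboux}
Every nondegenerate section $\xi$ of $W_m\Omega^2_{\log}$ is locally equal to $\xi_m(x)$ for some frame $x$.
\end{theorem}
\begin{proof}
It suffices to find $x$ in $O$. Start with a frame such that $\omega(x)$ agrees with the image of $\xi$ at the closed point. Suppose that $\xi_j(x)$ is the image of $\xi$ in $W_j\Omega^2_{\log}$, where $0\le j<m$ (for $j=0$ this is no condition). By (\ref{E:exact}), the image of $\xi$ in $W_{j+1}\Omega^2_{\log}$ is $\xi_{j+1}(x)+\underline p^{\,j}\eta$ with $\eta\in\Omega^2_{\log}(O)$. The congruence $E_j(u)\equiv\eta$ modulo $(s)$ is solved by $u=1$ if $j=0$, and by suitable $u_i=1+(\text{linear form})$ if $j\ge1$. Lemma~\ref{L:formal} with $R=\kappa$ gives a solution of $E_j(u)=\eta$ in $\hat O$.

The ring $O$ is finite and free over $O^p\cong O$, and $d$ is $O^p$-linear. After the denominators are cleared, the equation $E_j(u)=\eta$ is therefore a polynomial system over $O^p$ in the coordinates of $u$. By Artin approximation it has a solution in units of $O$. By (\ref{E:xi}), the frame $xu^{p^j}$ has the required class in $W_{j+1}\Omega^2_{\log}$.
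\end{proof}

An \emph{$m$-mutation} of a frame $x$ in $O$ is the substitution
\[
x_i\mapsto x_i(1+cx^a)^{e\langle e_i,a\rangle},
\]
where $a\in\Z^{2n}$, $e\in\Z$, the element $c$ is a unit of $O^{p^m}$, and $1+cx^a$ is a unit. It fixes $x^a$, so its inverse is again an $m$-mutation. It also preserves $\xi_m(x)$, as in \cite{FG}. Indeed, set $T=-cx^a$. Since $\dl[-c]=0$ in $W_m\Omega^1$, the change of $\xi_m(x)$ is an integral combination of $\dl[1-T]\wedge\dl[T]$ and $\dl[1-T]\wedge\dl[1-T]$. These are pulled back from a curve and so vanish.

\begin{proposition}\label{P:trans}
Let $x,x'$ be frames in $O$ with $\xi_r(x)=\xi_r(x')$, where $1\le r\le m$. Then they can be carried by sequences of $m$-mutations to frames $y,y'$ such that $y'=yu^{p^r}$ for a tuple of units $u$.
\end{proposition}
\begin{proof}
Suppose that $x'=xv^{p^j}$ with $j<r$, as is trivially the case for $j=0$. We will increase $j$ by one. By (\ref{E:xi}) we have $E_j(v)=0$. Set $B=O^{p^m}$. It is a henselian local ring with residue field $\kappa$, the ring $O$ is finite and free over $B$, and $d$ is $B$-linear. Hence the functor
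\[
P(S)=\{u\in((O\otimes_BS)^\times)^{2n}:\ E_j(u)=0\}
\]
on $B$-algebras is an affine scheme of finite type, with two sections $1$ and $v$. Denote its closed fibre by $\bar P$.

Let $u\in P(S)$, $z=xu^{p^j}$, $a\in\Z^{2n}$, and $c\in S$. If $1+cz^a$ is invertible, set
\[
\mu_{a,c}(u)_i=u_i(1+cz^a)^{\langle e_i,a\rangle}.
\]
By (\ref{E:H}) and (\ref{E:uv}), $\mu_{a,c}(u)\in P(S)$. If $S=B$ and $c$ is a unit, the effect of $\mu_{a,c}$ on $z$ is an $m$-mutation with $e=p^j$. Multiplication by a tuple $h$ of units of $O^p\otimes_BS$ also preserves $P(S)$. Let $a$ run, in a fixed order, over the vectors in $\{0,\dots,p^m-1\}^{2n}$ which are not divisible by $p$. For $u_0\in\{1,v\}$ the composition of these operations,
\[
\Psi_{u_0}(c,h)=h\cdot\Bigl(\prod_a\mu_{a,c_a}\Bigr)(u_0),
\]
is a morphism to $P$ from an open subscheme $Y_{u_0}$ of an affine space over $B$. It takes the section $(0,1)$ to $u_0$.

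Let $z=xu_0^{p^j}$, which is $x$ or $x'$. By (\ref{E:uv}), the tangent space of $\bar P$ at $u_0$ consists of the tuples $\ep$ for which $\sum\ep_i\beta_i(z)$ is closed in $\Omega^1_O\otimes_B\kappa$. The decomposition $O=\bigoplus Bz^w$ shows that the closed forms are spanned by the forms $z^a\dl z^a$ with $p\nmid a$ and the forms $f\beta_i(z)$ with $f\in O^p\otimes_B\kappa$. These correspond to the derivatives of $\Psi_{u_0}$ at $(0,1)$ with respect to $c$ and $h$. Hence $\Psi_{u_0}$ is smooth at the point $(0,1)$ of the closed fibre, and $\bar P$ is smooth at $u_0$.

Next we show that $1$ and $v$ lie on the same irreducible component of $\bar P$. Write $v_i=v_i(0)(1+(M_vs)_i+\rho_i)$, where $M_v$ is a matrix and $\rho_i\in(s)^2$. Consider the family
\[
u_i=\lambda_i\bigl(1+(Ms)_i+t\rho_i\bigr),\qquad \lambda_i\in\kappa^\times,\ t\in\kappa,
\]
where $M$ runs over the matrices such that $E_j(u)\equiv0$ modulo $(s)$. These matrices form a vector space if $j\ge1$, and a variety isomorphic to ${\rm Sp}_{2n}$ if $j=0$. So the parameters form an irreducible affine variety, and the family contains $1$ and $v$. Apply Lemma~\ref{L:formal} with $\eta=0$ and reduce $u^\sharp$ modulo $(s_1^{p^m},\dots,s_{2n}^{p^m})$. We obtain a morphism from an irreducible variety to $\bar P$ whose image contains $1$ and $v$. Thus these points lie on a common component $P'$, which by smoothness is the only component through either of them.

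The closed fibre of $Y_{u_0}$ is irreducible and therefore maps to $P'$. Its open subset where $\Psi_{u_0}$ is smooth and all $c_a\ne0$ is nonempty, and the image of this subset is open in $P'$. The images for $u_0=1$ and for $u_0=v$ have a common $\kappa$-point. Lift a preimage of this point to a $B$-point $(c',h')$ of $Y_v$. Since $B$ is henselian and $\Psi_1$ is smooth at the other preimage, there is a $B$-point $(c,h)$ of $Y_1$ with $\Psi_1(c,h)=\Psi_v(c',h')$. All $c_a$ and $c'_a$ are units. The frames
\[
y=x\,\Psi_1(c,1)^{p^j},\qquad y'=x\,\Psi_v(c',1)^{p^j}
\]
are obtained from $x$ and $x'$ by $m$-mutations, and $y'=y(h/h')^{p^j}$. Since $h/h'$ is a tuple of $p$-th powers, the step is complete.
\end{proof}

\section{Dequantization of a toric deformation}

We return to a base $(\La,q)$ in which $q$ has order $p^m$.

\begin{theorem}\label{T:deq}
Let $m\ge1$, and let $x$ be a frame which lifts to a quantum frame of a deformation $\A$. Another frame $x'$ lifts locally to a quantum frame of $\A$ iff $\xi_m(x')=\xi_m(x)$.
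\end{theorem}
\begin{proof}
We argue in the stalk at a closed point and call a frame liftable if it lifts to a quantum frame there. The results of Sections~\ref{S:toric} and~\ref{S:symb} apply on small affine neighborhoods. Since $\A_0$ reduces onto $\OO^{p^m}$, Lemma~\ref{L:mut} shows that $m$-mutations preserve liftability. So does multiplication by $p^m$-th powers of units, which have central liftings. If $\xi_m(x)=\xi_m(x')$, then $x'$ is liftable by Proposition~\ref{P:trans} with $r=m$.

Conversely, let $x'$ be liftable. We saw in Section~\ref{S:toric} that $\xi_1(x)=\xi_1(x')$. Suppose that $\xi_j(x)=\xi_j(x')$ with $1\le j<m$. By Proposition~\ref{P:trans} we may assume that $x'=xu^{p^j}$, since $m$-mutations preserve both liftability and $\xi_m$. Proposition~\ref{P:digit} gives $E_j(u)=0$, and then $\xi_{j+1}(x)=\xi_{j+1}(x')$ by (\ref{E:xi}).
\end{proof}

Thus for a toric deformation $\A$ with $q\neq 1$ the classes $\xi_m(x)$ of the liftable frames glue to a nondegenerate section
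\[
\xi(\A)\in H^0(X,W_m\Omega^2_{\log}).
\]
We call it the \emph{dequantization} of $\A$. Its image in $\Omega^2$ is the symplectic form of $\A$.

It is convenient to include the case $q=1$. Let $\xi$ be a nondegenerate global section of $W_N\Omega^2_{\log}$ with $N\ge\max(m,1)$. We say that a toric deformation $\A$ is \emph{of class} $\xi$ if $q=1$, or if $\xi(\A)$ is the image of $\xi$. By Theorem~\ref{T:darboux} there is locally a frame $x$ with $\xi_N(x)=\xi$. By Theorem~\ref{T:deq} it lifts locally to a quantum frame of every deformation of class $\xi$. (For $q=1$ such a deformation is commutative and any lifting will do.) Hence Lemma~\ref{L:rigid} implies

\begin{corollary}\label{C:local}
Toric deformations of class $\xi$ exist locally, and any two of them are locally equivalent.
\end{corollary}

\section{Existence and classification of toric quantizations}

Consider the condition
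\begin{equation}\label{E:adm}
H^1(X,d\Omega^1)=0,\qquad H^2(X,\Omega^1)=0 .
\end{equation}
It holds if $X$ is affine.

\begin{theorem}\label{T:ext}
Assume {\rm(\ref{E:adm})}. Let $(\La',q')\to(\La,q)$ be a surjection of bases, and let $\xi$ be a nondegenerate global section of $W_N\Omega^2_{\log}$, where $N\ge1$ and $(q')^{p^N}=1$. Then every toric deformation $\A$ of class $\xi$ over $\La$ extends to a toric deformation of class $\xi$ over $\La'$.
\end{theorem}
\begin{proof}
We may assume that $\La=\La'/I_\ell$ for a chain $\{I_j\}$ in $\La'$. We use the image of this chain in $\La$, and mark by a prime the objects of Section~\ref{S:symb} which belong to $\La'$. All symbols are taken with respect to the image of $\xi$ in $\Omega^2$. Note that $a_j\le a'_j$ for $j<\ell$, that $a'_\ell=0$, and that $G_\ell$ is trivial.

Consider the pairs $(\A',\phi)$, where $\A'$ is a locally defined toric deformation of class $\xi$ over $\La'$ and $\phi:\A'\otimes_{\La'}\La\to\A$ is an equivalence. Let $\PP$ be the sheaf associated with the presheaf of their isomorphism classes. By Corollary~\ref{C:local}, $\PP$ has sections locally, and the sheaf $G$ of self-equivalences of $\A$ acts on it transitively. The stabilizer of $(\A',\phi)$ is the image of $G'$, and its intersection with $G_j$ is the image of $G'_j$.

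Set $\PP_j=\PP/G_j$, so that $\PP_1$ is a point and $\PP_\ell=\PP$. By Proposition~\ref{P:aut}, the fibre of $\PP_{j+1}\to\PP_j$ over a global section is a torsor under $Z_{a_j}/Z_{a'_j}$. This sheaf is an iterated extension of copies of $d\Omega^1$, so its first cohomology vanishes. It follows that $\PP$ has a global section.

The pairs which represent this section form a gerbe. The automorphism sheaf of each of them is $G'_\ell$, which $\s_\ell$ identifies with $\Omega^1$. Since $H^2(X,\Omega^1)=0$, the gerbe has a global object.
\end{proof}

\begin{theorem}\label{T:class}
Let $X$ be affine and let $q$ have order $p^m>1$. Then dequantization $\A\mapsto\xi(\A)$ is a bijection from the set of equivalence classes of toric deformations of $X$ over $\La$ onto the set of nondegenerate elements of $H^0(X,W_m\Omega^2_{\log})$.
\end{theorem}
\begin{proof}
Surjectivity follows from Theorem~\ref{T:ext} applied to $\La\to k$. If $\xi(\A)=\xi(\B)$, the equivalences $\A\to\B$ form a $G$-torsor by Corollary~\ref{C:local}. By Proposition~\ref{P:aut}, $G$ has a finite central filtration with quotients $Z_{a_j}$. These sheaves have no first cohomology on an affine scheme, so the torsor is trivial.
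\end{proof}

Now let $q=1+\nu$. A \emph{toric quantization} of a symplectic variety $(X,\omega)$ is the inverse limit of a compatible system of toric deformations over the rings $k[\nu]/(\nu^N)$ whose symplectic form is $\omega$. On the Zariski site it is a flat, $\nu$-adically complete sheaf of $k[[\nu]]$-algebras with $fg-gf\equiv\nu\{f,g\}$ modulo $\nu^2$. Hence it is a quantization in the sense of \cite{BK2}.

\begin{theorem}\label{T:quant}
Let $(X,\omega)$ be a symplectic variety satisfying {\rm(\ref{E:adm})}. The following conditions are equivalent.

{\rm (i)} The form $\omega$ lifts to $\varprojlim_m H^0(X,W_m\Omega^2_{\log})$.

{\rm (ii)} The variety $(X,\omega)$ has a toric quantization.

{\rm (iii)} There is a compatible system of toric deformations of $X$ over the rings $W(k)[[\nu]]/(p,\nu)^N$ whose reduction modulo $p$ defines a toric quantization of $(X,\omega)$.

Every lifting in {\rm(i)} arises from a toric quantization. If $X$ is affine, the lifting determines this quantization up to equivalence modulo each power of $\nu$.
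\end{theorem}
\begin{proof}
Given a lifting $(\xi_m)$ of $\omega$, start with $\OO$ for $N=1$ and extend it successively by Theorem~\ref{T:ext}, using at each step $\xi_m$ with $m$ sufficiently large. This proves (iii), which implies (ii). In $k[\nu]/(\nu^{p^m})$ the element $q$ has order $p^m$. So if $\A$ is a toric quantization, the sections $\xi(\A/\nu^{p^m}\A)$ form a lifting of $\omega$, and for the quantization just constructed this lifting is $(\xi_m)$. The last statement follows from Theorem~\ref{T:class}.
\end{proof}

\begin{corollary}\label{C:K2}
Let $X$ be affine, and let $f_1,g_1,\dots,f_r,g_r$ be any number of units such that $\omega=\sum\dl f_i\wedge\dl g_i$ is nondegenerate. Then $(X,\omega)$ has a quantization. If $(X,\omega)$ is any symplectic variety with $C(\omega)=\omega$, then each point of $X$ has a Zariski neighborhood which has a quantization.
\end{corollary}
\begin{proof}
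In the first case $\sum\dl[f_i]\wedge\dl[g_i]$ is a lifting of $\omega$. In the second case $\omega$ is a section of $\Omega^2_{\log}$, so it is Zariski locally of the first kind.
\end{proof}

\begin{corollary}\label{C:ord}
Let $k$ be algebraically closed, and let $X$ be proper and ordinary, with $H^1(X,\Omega^2)=H^2(X,\Omega^1)=0$. Then every symplectic form on $X$ with $C(\omega)=\omega$ satisfies the conditions of Theorem~\ref{T:quant}.
\end{corollary}
\begin{proof}
Ordinarity means that all sheaves $d\Omega^r$ are acyclic \cite{BlK}. Thus (\ref{E:adm}) holds, and both the inclusion $\Omega^2_{\rm cl}\to\Omega^2$ and $C:\Omega^2_{\rm cl}\to\Omega^2$ induce bijections in cohomology. In particular, $H^1(X,\Omega^2_{\rm cl})=0$, and $C$ is a bijective $p^{-1}$-linear operator on the finite-dimensional space $H^0(X,\Omega^2)$. Hence $C-1$ is onto on global sections, and $H^1(X,\Omega^2_{\log})=0$ by (\ref{E:log}). By (\ref{E:exact}), $\omega$ lifts successively to all $W_m\Omega^2_{\log}$.
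\end{proof}

{\it Remark.} Corollary~\ref{C:ord} applies to ordinary K3 surfaces. An ordinary abelian variety of dimension $2n$ over an algebraically closed field violates (\ref{E:adm}), but it has toric quantizations for an elementary reason. A basis of the Tate module $T_p\,{\rm Pic}\,X\cong\Z_p^{2n}$ gives for each $m$ a global frame $x$ defined up to $p^m$-th powers, and every symplectic form with $C(\omega)=\omega$ is of the form $\omega(x)$. Over $k[\nu]/(\nu^{p^m})$ the product of $\A_x$ depends only on the subsheaves $\OO^{p^m}x^w$, and so it is defined globally.

{\it Remark.} A link between $K_2$ and quantization with a multiplicative parameter is familiar in characteristic zero, for cluster varieties \cite{FG} and for Lagrangian subvarieties of tori (see \cite{KS}, \cite{GS}). In Corollary~\ref{C:K2} the element $\sum\{f_i,g_i\}$ of $K_2$ alone suffices. No cluster atlas is assumed, and the charts are supplied by Theorem~\ref{T:darboux}.

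\section{Appendix}

Here we state the standard results used above. For the first two paragraphs see Chapters 0 and I of \cite{I}.

The Cartier operator $C:\Omega^r_{\rm cl}\to\Omega^r$ is the additive surjection from the sheaf of closed forms whose kernel is the sheaf of exact forms and which satisfies
\[
C(f^p\dl g_1\wedge\dots\wedge\dl g_r)=f\dl g_1\wedge\dots\wedge\dl g_r.
\]
Set $Z_0=\Omega^1$ and $Z_{a+1}=\{\alpha\in\Omega^1_{\rm cl}:C\alpha\in Z_a\}$. The mapping $dC^a$ identifies $Z_a/Z_{a+1}$ with $d\Omega^1$. The sheaves $Z_a$ and $d\Omega^1$ are coherent over $\OO^{p^a}$ and $\OO^p$ respectively, so they have no higher cohomology on affine schemes. Given a frame $x$ and $m\ge1$, we decompose a 1-form as $\alpha=\sum_{w\in\Gamma}\alpha_w$ with $\alpha_w\in\sum_i\OO^{p^m}x^w\dl x_i$. Then $d\alpha_w=\dl x^w\wedge\alpha_w$, and a closed $\alpha_w$ with $p\nmid w$ is exact. By induction on $a\le m$,
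\begin{equation}\label{E:Z}
\alpha\in Z_a\iff \alpha_{p^bv}\in\OO^{p^m}x^{p^bv}\dl x^v\ \text{ for all } b<a \text{ and all } v \text{ with } p\nmid v .
\end{equation}

The sheaf $W_m\Omega^2_{\log}$ is the \'etale subsheaf of the de Rham--Witt sheaf $W_m\Omega^2$ generated additively by the sections $\dl[f]\wedge\dl[g]$, where $f,g$ are units and $[f]$ is the Teichm\"uller representative. The mapping $f\mapsto\dl[f]$ is a homomorphism, the complex $W_m\Omega^\bullet$ is killed by $p^m$, and $W_m\Omega^2$ vanishes on a smooth curve. We write $\Omega^2_{\log}=W_1\Omega^2_{\log}$. The sequences
\begin{gather}
0\to\Omega^2_{\log}\to\Omega^2_{\rm cl}\xrightarrow{\ C-1\ }\Omega^2\to0,\label{E:log}\\
0\to\Omega^2_{\log}\xrightarrow{\ \underline p^{\,j}\ }W_{j+1}\Omega^2_{\log}\to W_j\Omega^2_{\log}\to0\label{E:exact}
\end{gather}
are exact (for the second one see \cite[Lemme 3]{CSS}). Here $\underline p^{\,j}$ means lifting to level $j+1$ and multiplying by $p^j$. A section of $\Omega^2_{\log}$ is a sum of forms $\dl f\wedge\dl g$ even Zariski locally (see \cite{M}).

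Artin's approximation theorem \cite[Theorem 1.10]{A} concerns a finite polynomial system over the henselization of an algebra of finite type over a field at a maximal ideal. It states that a solution in the completion can be approximated to any order by a solution in the henselization.

Let $B$ be a Noetherian local ring and $\Psi:Y\to P$ a morphism of $B$-schemes of finite type, with $Y$ smooth. If $\Psi$ is surjective on the tangent spaces of the closed fibres at a rational point, then $\Psi$ is smooth at this point and $P$ is smooth at its image \cite[17.11.1]{EGA}. Over a henselian local ring every rational point of the closed fibre of a smooth scheme lifts to a section \cite[18.5.17]{EGA}.

Finally, a gerbe banded by an abelian sheaf $F$ has a global object if $H^2(X,F)=0$ (see \cite{Gi}).

\end{document}
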